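\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd,enumerate}
\usepackage[width=5.8in, height=8.5in, centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PA}{\mathcal{P}_A}
\newcommand{\Yhat}{{\hat{Y}}}
\newcommand{\Dcoh}{\mathcal{D}^b_{coh}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\wb}{\overline{w}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sHom}{\mathcal{H}om}
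\newcommand{\ser}{\llbracket z \rrbracket}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}

\title[Cohesive modules as syzygies]{Cohesive modules over a formal neighborhood as syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Formal neighborhoods, Cohesive modules, Derived categories, Syzygies}
\subjclass[2020]{Primary 18G80; Secondary 14B20, 18G35, 32C35}

\begin{document}

\begin{abstract}
A theorem of Yu \cite{Yu} identifies the bounded coherent derived category of the formal neighborhood of a compact complex submanifold with the homotopy category of cohesive modules over its Dolbeault dga. We give a short proof. The cohesive module attached to a coherent sheaf is obtained as a syzygy in a resolution by contractible dg-modules, so it inherits its flat superconnection. The argument needs no flatness theorem for smooth functions, no descent for dg-categories and no homotopy transfer. It includes Block's theorem for compact complex manifolds as a special case.
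\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of Yu's description \cite{Yu} of the derived category of a formal neighborhood by means of differential forms (Theorem \ref{thm:main} below). The chief simplification is in the global part of the argument, which becomes a single induction with kernels and cones.

On a complex manifold $X$, the $(0,q)$-forms make up a differential graded algebra (dga) whose sheaf version resolves $\sO_X$. Block \cite{Block} attached to every dga $A$ a dg-category $\PA$ of \emph{cohesive modules}. For the Dolbeault dga these are graded smooth vector bundles with a flat $\dbar$-superconnection, and he showed that they model $\Dcoh(X)$ when $X$ is compact.

Now let $X$ be a closed complex submanifold of $Y$, with ideal sheaf $\sI$. Its formal neighborhood $\Yhat$ is the space $X$ ringed by
\[
  \sO_{\Yhat} = \varprojlim_r \sO_Y/\sI^{r+1}.
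\]
Write $\Dcoh(\Yhat)$ for the derived category of complexes of $\sO_{\Yhat}$-modules with bounded coherent cohomology. Yu introduced a Dolbeault dga for $\Yhat$ and extended Block's result, which is the case $X=Y$, as follows.

\begin{main}[Yu]
For every compact complex submanifold $X$ of a complex manifold $Y$, sheafification is an equivalence of triangulated categories
\[
  \Ho\PA \simeq \Dcoh(\Yhat),
\]
where $A$ denotes the Dolbeault dga of $\Yhat$.
\end{main}

The main difficulty is to represent a given complex of sheaves by a cohesive module. Block does this in two stages. Using Malgrange's theorem that smooth functions are flat over holomorphic ones \cite{Malgrange}, he first finds a finite complex of smooth vector bundles. He then builds a flat superconnection on it, one component at a time, by homotopy transfer \cite[Theorem 3.13]{Block}. Detailed treatments of the case $X=Y$ are given by Bismut, Shen and Wei \cite{BSW} and by Bondal and Rosly \cite{BR}. For $\Yhat$, Yu derives a substitute for flatness from Malgrange's theorem, Stein theory and an Artin--Rees lemma, and glues local cohesive modules by the descent theorem of Ben-Bassat and Block \cite{BB}.

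The closest later work is the general comparison theorem of Chuang, Holstein and Lazarev \cite[\S 7]{CHL} for fine sheaves of dgas. Zeng \cite{Zeng} applies it to transversely holomorphic foliations, and points out that his proof does not use flatness of smooth functions. That comparison theorem takes a local normal form for superconnections as a hypothesis. Its proof still passes through both of Block's stages, and through an idempotent completion.

We replace the two stages by one. On a compact space with cutoff functions, a sheaf $M$ of dg-modules of finite type is a quotient of a \emph{contractible} dg-module which is free of finite rank as a graded module. The kernel is again a dg-module, and it is quasi-isomorphic to $M[-1]$. As a graded module it is a syzygy of $M$, so it is closer to being projective. If repeating this leads to a projective module of finite type, we have a cohesive module, with no equation left to solve for its superconnection. We apply this procedure to the Dolbeault complex of a flat resolution of a coherent sheaf, where it stops after $\dim Y$ steps.

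The ingredients have precedents. Resolving dg-modules by freely generated contractible ones is a standard device for derived categories of the second kind and matrix factorizations; see Positselski \cite[\S 3.6]{Pos} and Efimov--Positselski \cite{EP}. Such modules also serve in \cite[\S 3]{CHL} to exhibit cohesive modules as retracts of free ones. Killing the top cohomology of a complex with cut-off sections is the usual proof of Illusie's global resolution theorem over a soft sheaf of rings (\cite[Exp.~II]{SGA6}; compare \cite[Proposition 6.3]{BSW}). Our observation is that this induction, when carried out with contractible dg-modules, already proves essential surjectivity.

The local part of the proof follows the classical method of removing one variable at a time (\cite{KM}, \cite[\S 2.2.2]{DK}), which is adapted in \cite{Yu} to vector bundles on $\Yhat$. We treat all components of a superconnection together, and one estimate handles smoothness, parameters and the formal variables. The proof of full faithfulness is the standard one. Apart from elementary algebra and sheaf theory, we use three classical facts without proof: the Cauchy--Pompeiu formula, the Dolbeault lemma on a polydisc, and the coherence of the sheaf of rings $\sO_{\Yhat}$. In particular, we do not assume the case $X=Y$.

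In \S\ref{sec:local} we recall the Dolbeault dga and put flat superconnections into local normal form. In \S\ref{sec:global} we define the comparison functor and prove the Main Theorem; the syzygy argument is Lemma \ref{lem:syzygy}. Appendix \ref{app} checks that coherent sheaves on $\Yhat$ have finite free resolutions locally.

\section{Local structure of the Dolbeault dga}\label{sec:local}

\subsection{Definitions and first properties}

Let $\iota: X \hookrightarrow Y$ be a compact complex submanifold. Its finitely many components can be treated separately, so we assume that $X$ has constant dimension $m$ and codimension $n$. We write $\sO = \sO_{\Yhat}$, and $\sA_Y^{0,\bullet}$ for the sheaf of smooth $(0,\bullet)$-forms on $Y$.

\begin{definition}[\cite{Yu}]
Let $\aaa_r \subset \sA_Y^{0,\bullet}$ be the sheaf of forms $\eta$ such that
$\iota^*(\mathcal{L}_{V_1}\cdots\mathcal{L}_{V_l}\eta)=0$ for all $0\le l\le r$ and all smooth $(1,0)$-vector fields $V_1,\dots,V_l$, where $\mathcal{L}$ is the Lie derivative. The \emph{Dolbeault dga} of $\Yhat$ and its sheaf version on $X$ are
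\[
  A = \varprojlim_r \Gamma(Y,\sA_Y^{0,\bullet})/\Gamma(Y,\aaa_r),
  \qquad
  \sA = \varprojlim_r \sA_Y^{0,\bullet}/\aaa_r .
\]
\end{definition}

Around a point of $X$, choose a coordinate polydisc in $Y$ with coordinates $w=(w_1,\dots,w_m)$, $z=(z_1,\dots,z_n)$, which meets $X$ in $U=\{z=0\}$. The following description comes from \cite[\S 2.1]{Yu}. Its proof also shows that $\aaa_r$ is a dg-ideal.

\begin{lemma}\label{lem:chart}
Taylor expansion in $z$ gives isomorphisms $\sO|_U \simeq \sO_U\ser$ and $\sA|_U \simeq \sA_U^{0,\bullet}\ser$, with $\dbar$ acting on coefficients. The map $\sO\to\sA$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
A $(1,0)$-vector field $V$ kills $\wb_i$ and $\overline{z}_i$, so $\mathcal{L}_V$ acts on a $(0,q)$-form by differentiating its coefficients. Thus $\mathcal{L}_{V_1}\cdots\mathcal{L}_{V_l}$ is a $C^\infty$-linear combination of operators $\partial_w^\gamma\partial_z^\beta$ of order at most $l$. Since $\partial_w^\gamma$ commutes with $\iota^*$, it follows that $\aaa_r$ is the kernel of the surjective dga homomorphism
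\[
  \eta \longmapsto \sum_{|\beta|\le r} \iota^*(\partial_z^\beta\eta)\,\frac{z^\beta}{\beta!}
  \ \in\ \sA_U^{0,\bullet}[z]/(z)^{r+1}.
\]
The same formula identifies $\sO_Y/\sI^{r+1}$ with $\sO_U[z]/(z)^{r+1}$. Now pass to the limit. By the Dolbeault lemma \cite[p.~25]{GH}, a $\dbar$-closed $(0,q)$-form on a polydisc, $q>0$, is $\dbar$-exact on that polydisc. Applying this to each coefficient proves the last assertion.
\end{proof}

Hence $\sA$ lies in degrees $0,\dots,m$. The stalks of $\sO$ and $\sA^0$ are local rings, because a power series is invertible whenever its constant term is. The sheaves $\aaa_r$ are fine, so $A=\Gamma(X,\sA)$. Finally, smooth cutoff functions on $Y$ act on every sheaf of $\sA^0$-modules. Such a sheaf is therefore fine, and each of its germs is the germ of a global section.

By a \emph{dg-module} we mean a sheaf $M$ of right dg-modules over $\sA$. We denote its differential by $D$ and its underlying graded $\sA^\sharp$-module by $M^\sharp$. A graded module is \emph{finite free} if it is a finite sum of shifts of the ring, and \emph{finite projective} if it is a direct summand of a finite free one.

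\subsection{Free resolutions of coherent sheaves}

We need just one property of coherent sheaves. It is proved in Appendix \ref{app} by the usual argument for Hilbert's syzygy theorem.

\begin{proposition}\label{prop:hilbert}
Near each point of $X$, a coherent $\sO$-module $\sF$ has a resolution
$0\to L^{-N}\to\dots\to L^0\to\sF\to 0$
by free $\sO$-modules of finite rank, where $N=m+n$.
\end{proposition}

\subsection{Flat superconnections over a formal neighborhood}

The next statement is the analogue for $\Yhat$ of the normal form in \cite[Lemma 4.5]{Block}.

\begin{proposition}\label{prop:normal}
Let $\sE$ be a dg-module such that $\sE^\sharp$ is locally finite free. Then $\sE$ is locally isomorphic to $L\otimes_{\sO}\sA$, where $L$ is a bounded complex of free $\sO$-modules of finite rank.
\end{proposition}

We first solve an equation in one variable. All polydiscs below are centered at $0\in\C^m$, and a series is called holomorphic in $w_i$ if its coefficients are.

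\begin{lemma}\label{lem:cauchy}
Let $B$ be a finite-dimensional unital $\C$-algebra and $U$ a polydisc. Let $\rho\in C^\infty(U,B)\ser$ be holomorphic in $w_1,\dots,w_{j-1}$. On a smaller polydisc $U'$ there is an invertible $g\in C^\infty(U',B)\ser$, holomorphic in $w_1,\dots,w_{j-1}$, such that
\[
  \partial g/\partial\wb_j+\rho g=0 .
\]
\end{lemma}

\begin{proof}
Fix a submultiplicative norm on $B$. For a series $f$, let $\|f\|$ be the supremum norm of its \emph{constant term} $f|_{z=0}$; this seminorm is submultiplicative. Shrink $U$ so that each derivative of each coefficient of $\rho$ is bounded. Multiply $\rho$ by a cutoff $0\le\chi(w_j)\le 1$, equal to $1$ near $0$ and supported in $|w_j|\le\varepsilon$, and extend it by zero to all $w_j\in\C$. For small $\varepsilon$ we have $2\varepsilon\|\rho\|\le 1/3$.

For $f$ vanishing on $|w_j|>\varepsilon$, define coefficientwise
\[
  (Tf)(w)=\frac1\pi\int_{\C} f(w_1,\dots,w_j-\xi,\dots,w_m)\,\frac{d\lambda(\xi)}{\xi},
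\]
where $\lambda$ is Lebesgue measure. The Cauchy--Pompeiu formula says that $\partial(Tf)/\partial\wb_j=f$. The operator $T$ commutes with all the derivations $\partial/\partial w_i$, $\partial/\partial\wb_i$, $\partial/\partial z_i$. Also $\|Tf\|\le 2\varepsilon\|f\|$, because the integral of $1/|\xi|$ over any disc of radius $\varepsilon$ is at most $2\pi\varepsilon$.

Put $g_0=1$ and $g_{k+1}=-T(\rho g_k)$. Let $\delta$ be a product of $r\ge0$ of these derivations. For $k\ge1$, the Leibniz rule writes $\delta g_k$ as a sum of $k^r$ terms
\[
  \pm\, T(\rho_1T(\rho_2\cdots T(\rho_k)\cdots)).
\]
Here each $\rho_l$ is a derivative of $\rho$ of order at most $r$, and $\rho_l=\rho$ for all but at most $r$ indices. Therefore
\[
  \|\delta g_k\|\le C_r\,k^r\,3^{-k},
\]
with $C_r$ independent of $k$ and $C_0=1$. The coefficient of $z^\beta$ in $f$ is the constant term of $\partial_z^\beta f/\beta!$. So every coefficient of $g=\sum_{k\ge0} g_k$ converges uniformly, together with all its derivatives, on one and the same domain. Differentiating term by term, we see that $g$ is holomorphic in $w_1,\dots,w_{j-1}$ and solves the original equation where $\chi=1$. It is invertible because $\|g-1\|\le 1/2$.
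\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
Locally $\sE^\sharp=V\otimes\sA^\sharp$ for a finite-dimensional graded vector space $V$. Then $D=\dbar+\omega$, where $\omega$ is a section of degree one of the graded tensor product $\End V\otimes\sA$, and $D^2=0$ reads
\begin{equation}\label{eq:MC}
  \dbar\omega+\omega^2=0 .
\end{equation}
Conjugating $D$ by an invertible section $g$ of degree zero replaces $\omega$ by $g^{-1}(\dbar g+\omega g)$. Consider the finite-dimensional graded algebras
\[
  B_j=\End V\otimes{\textstyle\bigwedge}(d\wb_{j+1},\dots,d\wb_m),\qquad 0\le j\le m .
\]
By Lemma \ref{lem:chart}, $\omega$ is a series in $z$ whose coefficients take values in $B_0$.

Suppose that $\omega$ takes values in $B_{j-1}$. For $i<j$, the only term of \eqref{eq:MC} containing $d\wb_i$ is $d\wb_i\,\partial\omega/\partial\wb_i$, so $\omega$ is holomorphic in $w_i$. Write $\omega=d\wb_j\,\rho+\sigma$, where $\rho$ and $\sigma$ take values in $B_j$ and have degrees $0$ and $1$. Apply Lemma \ref{lem:cauchy} to $\rho$, taking for $B$ the degree zero part of $B_j$. For the resulting $g$,
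\[
  g^{-1}(\dbar g+\omega g)
  =g^{-1}\Big(\sum_{i>j}d\wb_i\,\frac{\partial g}{\partial\wb_i}+\sigma g\Big)
\]
takes values in $B_j$.

After $m$ such steps, $\omega$ takes values in $B_m=\End V$. Equation \eqref{eq:MC} then splits by form degree into $\dbar\omega=0$ and $\omega^2=0$. We take $L=(V\otimes\sO,\omega)$.
\end{proof}

\section{Cohesive modules and syzygies}\label{sec:global}

\subsection{The perfect category as a category of sheaves}

\begin{definition}[\cite{Block}]
A \emph{cohesive module} is a right differential graded $A$-module $E$ whose underlying graded module is $E^\bullet\otimes_{A^0}A$, where $E^\bullet$ is a bounded graded, finitely generated projective $A^0$-module. With the usual complexes of $A$-linear maps, cohesive modules form the dg-category $\PA$.
\end{definition}

Shifts and cones of cohesive modules are cohesive, so the homotopy category $\Ho\PA=H^0(\PA)$ is triangulated. The Serre--Swan argument lets us work with sheaves instead.

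\begin{lemma}\label{lem:swan}
The dg-functor $E\mapsto\sE=E\otimes_A\sA$ identifies $\PA$ with the dg-category of those dg-modules $\sE$ for which $\sE^\sharp$ is locally finite projective. For these, $\sE^\sharp$ is locally finite free.
\end{lemma}

\begin{proof}
The natural maps $E\to\Gamma(X,E\otimes_A\sA)$ and $\Gamma(X,\sE)\otimes_A\sA\to\sE$ respect differentials. They are isomorphisms when the underlying graded modules are finite free, hence also when they are finite projective. So the first assertion reduces to two facts about graded modules.

First, a locally finite projective $\sE^\sharp$ is finite projective. Indeed, on the members $U_i$ of a finite open cover write $\mathrm{id}=p_is_i$, with $s_i:\sE^\sharp\to F_i$, $p_i:F_i\to\sE^\sharp$ and $F_i$ finite free. Choose $\chi_i\in A^0$ supported in $U_i$ with $\sum\chi_i^2=1$. Then $\mathrm{id}=\sum(\chi_ip_i)(\chi_is_i)$ factors through $\bigoplus F_i$ on all of $X$.

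Second, a finite projective graded $A$-module $M$ is isomorphic to $E^\bullet\otimes_{A^0}A$, where $E^\bullet=M/MA^{>0}$. Indeed, $E^\bullet$ is finite projective over $A^0$, so $M\to E^\bullet$ has an $A^0$-linear section. The induced map $E^\bullet\otimes_{A^0}A\to M$ is an isomorphism modulo the nilpotent ideal $A^{>0}$. It is therefore surjective, hence split, and its kernel $K$ satisfies $K=KA^{>0}$. So $K=0$.

Lastly, $E^\bullet\otimes_{A^0}\sA^0$ is locally free because the stalks of $\sA^0$ are local rings.
\end{proof}

\subsection{The comparison functor}

The differential of a dg-module is $\sO$-linear. Regarding $\sE$ as a complex of $\sO$-modules thus defines an exact functor
\[
  \alpha:\Ho\PA\to\mathcal{D}(\sO),\qquad E\mapsto\sE,
\]
to the derived category of all $\sO$-modules. We can now state the Main Theorem precisely.

\begin{theorem}\label{thm:main}
The functor $\alpha$ is an equivalence of $\Ho\PA$ with $\Dcoh(\Yhat)$.
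\end{theorem}

It is the combination of Lemma \ref{lem:ff} and Proposition \ref{prop:surj} below.

\begin{lemma}\label{lem:ff}
The functor $\alpha$ takes values in $\Dcoh(\Yhat)$ and is fully faithful.
\end{lemma}

\begin{proof}
Let $\sE$ and $\sE'$ come from cohesive modules $E$ and $E'$; both are bounded complexes. By Lemma \ref{lem:swan} and Proposition \ref{prop:normal}, locally $\sE= L\otimes_{\sO}\sA$. The inclusion $L\to\sE$ is a quasi-isomorphism by Lemma \ref{lem:chart}. As $\sO$ is coherent (Theorem \ref{thm:oka}), $\sE$ has coherent cohomology.

Choose a quasi-isomorphism $\sE'\to\sJ$ to a bounded below complex of injective $\sO$-modules. It induces
\[
  \theta:\sHom_{\sA}(\sE,\sE')\longrightarrow\sHom_{\sO}(\sE,\sJ).
\]
Locally the source is $\sHom_{\sO}(L,\sE')$, and both source and target map quasi-isomorphically to $\sHom_{\sO}(L,\sJ)$, compatibly with $\theta$. So $\theta$ is a quasi-isomorphism. Both complexes are bounded below; the first consists of fine sheaves and the second of flasque sheaves. Hence $\theta$ is a quasi-isomorphism on global sections. On $H^0$ it is the map $\Hom_{\Ho\PA}(E,E')\to\Hom_{\mathcal{D}(\sO)}(\sE,\sE')$ given by $\alpha$.
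\end{proof}

\subsection{Cohesive modules as syzygies}

\begin{proposition}\label{prop:surj}
Every object of $\Dcoh(\Yhat)$ is isomorphic to $\alpha(E)$ for some cohesive module $E$.
\end{proposition}

The proof uses complexes
\[
  Q=(\cdots\xrightarrow{d} Q^{p}\xrightarrow{d} Q^{p+1}\xrightarrow{d}\cdots)
\]
in the abelian category of dg-modules and closed maps of degree zero. We picture $Q$ as a double complex with columns $(Q^p,D)$, and \emph{we always require that it have only finitely many nonzero rows}. The cocycles $Z^p(Q)$ and the cohomology $H^p(Q)$ are taken with respect to $d$, so they are again dg-modules. The total complex $\Tot Q$, with differential $d+(-1)^pD$, is a complex of $\sO$-modules. Since there are finitely many rows, a map of such double complexes which is a quasi-isomorphism on every row, or on every column, induces a quasi-isomorphism of total complexes.

\begin{definition}
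Let $a\le b$. We say that $Q$ has \emph{amplitude in $[a,b]$} if near each point there is a quasi-isomorphism $s:F\to Q^\sharp$ of complexes of graded $\sA^\sharp$-modules, where $F=(F^a\to\dots\to F^b)$ has finite projective terms.
\end{definition}

This condition does not involve $D$. We will also use the following lifting property, over $\sO$ and over $\sA^\sharp$.
\begin{enumerate}
\item[$(*)$] Let $u:C\to M$ be a chain map from a bounded complex of finite free modules, and let $s:M'\to M$ be a quasi-isomorphism. Near any point there is a chain map $v:C\to M'$ with $sv$ homotopic to $u$.
\end{enumerate}
On a stalk this is the usual property of a bounded complex of free modules. The lift and the homotopy consist of finitely many germs subject to finitely many equations, so they extend to a neighborhood.

\begin{lemma}\label{lem:syzygy}
If $Q$ has amplitude in $[a,b]$, then $\Tot Q\simeq\alpha(E)$ in $\mathcal{D}(\sO)$ for some cohesive module $E$.
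\end{lemma}

\begin{proof}
We use induction on $b-a$. If $a=b$, the only cohomology of $Q$ is the dg-module $\sE=H^a(Q)$, and locally $\sE^\sharp\simeq F^a$. By Lemma \ref{lem:swan}, $\sE$ comes from a cohesive module. The truncation $(\cdots\to Q^{a-1}\to Z^a(Q))$ maps to $Q$, and to $\sE$ placed in column $a$, by quasi-isomorphisms on rows. Hence $\Tot Q\simeq\sE[-a]$.

Let $a<b$. The sheaf $H^b(Q)^\sharp$ is locally a quotient of $F^b$, so near each point it is generated by finitely many homogeneous sections. Lift their germs to $Z^b(Q)$, and extend the lifts to $X$ using a cutoff function. Since $X$ is compact, we obtain finitely many homogeneous global sections $t_1,\dots,t_k$ of $Z^b(Q)$ whose classes generate $H^b(Q)^\sharp$ everywhere.

Let $G$ be the dg-module with $\sA^\sharp$-basis $e_1,e_1',\dots,e_k,e_k'$, where
\[
  \deg e_i=\deg t_i,\qquad De_i=e_i',\qquad De_i'=0 .
\]
It is the tensor product of an acyclic complex of vector spaces with $\sA$, so it is contractible. The rule $e_i\mapsto t_i$, $e_i'\mapsto Dt_i$ defines a closed map $u:G\to Z^b(Q)$. Form the complex of dg-modules
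\[
  Q'=\big(\cdots\to Q^{b-2}\xrightarrow{(d,0)} Q^{b-1}\oplus G\xrightarrow{d+u}Q^b\to Q^{b+1}\to\cdots\big).
\]
Then $H^b(Q')=0$. Moreover $Q'/Q$ consists of the single acyclic column $G$, so $\Tot Q\to\Tot Q'$ is a quasi-isomorphism. It remains to show that $Q'$ has amplitude in $[a,b-1]$.

Near a given point take $s:F\to Q^\sharp$ as in the definition. By $(*)$ there are maps $v:G^\sharp\to F^b$ and $h:G^\sharp\to (Q^{b-1})^\sharp$ with $sv=u+dh$. Put
\[
  F'=\big(F^a\to\cdots\to F^{b-1}\oplus G^\sharp\xrightarrow{d+v}F^b\big).
\]
The formula $(f,e)\mapsto(sf+he,e)$ in degree $b-1$ extends $s$ to a chain map $F'\to Q'^\sharp$. It induces the identity on the quotients $G^\sharp$, so it is a quasi-isomorphism. In particular $H^b(F')=0$, that is, the last arrow of $F'$ is surjective. As $F^b$ is finite projective, this arrow splits on a smaller neighborhood, and there its kernel $K$ is finite projective. The subcomplex $(F^a\to\dots\to F^{b-2}\to K)$ lies in degrees $[a,b-1]$, and its inclusion in $F'$ is a quasi-isomorphism.
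\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surj}]
Since $\alpha$ is exact and fully faithful, its essential image is closed under shifts and cones. By the truncation triangles, it is enough to show that this image contains every coherent sheaf $\sF$.

Choose a resolution $\cdots\to P^{-1}\to P^0\to\sF\to0$ by flat $\sO$-modules. One exists on any ringed space, because every module is a quotient of a direct sum of sheaves $\sO|_U$ extended by zero. Let
\[
  Q^p=(P^p\otimes_{\sO}\sA,\ 1\otimes\dbar).
\]
These form a complex $Q$ of dg-modules with rows $0,\dots,m$. By Lemma \ref{lem:chart} and the flatness of $P^p$, each map $P^p\to Q^p$ is a quasi-isomorphism. Hence $\sF\simeq P\simeq\Tot Q$ in $\mathcal{D}(\sO)$.

Near any point, the resolution $L\to\sF$ of Proposition \ref{prop:hilbert} lifts by $(*)$ to a quasi-isomorphism $L\to P$. Its cone is a bounded above acyclic complex of flat modules, and so stays acyclic when tensored with any $\sO$-module. Thus $L\otimes_{\sO}\sA^\sharp\to Q^\sharp$ is a quasi-isomorphism, and $Q$ has amplitude in $[-N,0]$. Lemma \ref{lem:syzygy} now gives $\sF\simeq\alpha(E)$. This proves the proposition, and with it Theorem \ref{thm:main}.
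\end{proof}

\appendix

\section{Finite free resolutions over $\sO_{\Yhat}$}\label{app}

We use the classical extension of Oka's coherence theorem to formal completions.

\begin{theorem}[{\cite[Chapter VI]{BS}}]\label{thm:oka}
If $\sI$ is the ideal sheaf of a closed complex submanifold of a complex manifold $Y$, then $\varprojlim_r\sO_Y/\sI^{r+1}$ is a coherent sheaf of rings.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:hilbert}]
Fix $x\in X$, take coordinates $(w,z)$ centered at $x$, and let
\[
  R=\sO_x=\varinjlim_{U\ni x}\sO_X(U)\ser .
\]
The elements $z_1,\dots,z_n$ form a regular sequence in the local ring $R$, with quotient $\C\{w\}$. Hence $z_1,\dots,z_n,w_1,\dots,w_m$ is a regular sequence with quotient $\C$. Its Koszul complex is a free resolution of $\C$ of length $N$, so $\Tor^R_{N+1}(-,\C)=0$.

By Theorem \ref{thm:oka}, near $x$ there is an exact sequence
\[
  0\to\sK\to L^{1-N}\to\dots\to L^0\to\sF\to0
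\]
with each $L^p$ free of finite rank and $\sK$ coherent. Then $\Tor_1^R(\sK_x,\C)=\Tor^R_{N+1}(\sF_x,\C)=0$. Lifting a basis of $\sK_x\otimes_R\C$ gives, near $x$, a map $\varphi:L^{-N}\to\sK$ from a free module of finite rank. By Nakayama's lemma $\varphi_x$ is surjective. The vanishing of $\Tor_1$ gives $(\ker\varphi)_x\otimes_R\C=0$. Since $\ker\varphi$ is coherent, Nakayama's lemma shows that $\varphi_x$ is also injective. The kernel and cokernel of $\varphi$ are thus coherent sheaves with zero stalk at $x$, and so $\varphi$ is an isomorphism near $x$.
\end{proof}

\end{document}
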